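\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large Existence of maximum likelihood estimators for the\\
$A$-hypergeometric distribution associated with the rational normal curve}

\vspace{8mm}
{\bf Abstract}
\end{center}

The $A$-hypergeometric distribution associated with the rational normal curve
is an exponential family on the partitions of $n$ into $k$ parts. Mano showed
that its maximum likelihood estimator (MLE) never exists for a single
observation. We determine the least number of observations for which the MLE
can exist, for all $n$ and $k$. For $k\ge3$ it is $\lceil (n-k)/2\rceil+1$,
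with exactly two exceptions. When the data come from a Gibbs random partition
and $k/n$ is bounded below, the limit law of the number of observations
actually needed is obtained. Then we turn to the curved exponential family of
Gibbs random partitions. Its likelihood is proved to have at most one
stationary point, and the MLE is shown to exist exactly under an explicit
overdispersion condition. This was known for $n-k\le3$. The proof rests on a
differential inequality for the $A$-hypergeometric polynomials.

\section{Introduction}

Normalizing the terms of an $A$-hypergeometric polynomial gives a discrete
exponential family, the $A$-hypergeometric distribution of Takayama, Kuriki and
Takemura \cite{TKT}. Mano \cite{Mano} (see also \cite{ManoBook}) studied the
case of the rational normal curve. There the polynomial is a multiple of a
partial Bell polynomial, and the distribution describes the cluster sizes of an
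exchangeable partition of $n$ elements of multiplicative form, given that there
are $k$ clusters. Theorem 5.1 of \cite{Mano} states that the maximum likelihood
estimator (MLE) never exists for one observed partition. Two remedies were
proposed there: to observe $N\ge2$ partitions, or to restrict the parameter to
the curve given by the Gibbs random partitions \cite{GP}. In this paper, we
will find exactly when each remedy can succeed.

The least $N$ for which an MLE exists with positive probability is called the
weak maximum likelihood threshold. The notion comes from Gaussian graphical
models \cite{GS}, and Johnson and Sullivant \cite{JS} studied it for
hierarchical log-linear models. For our model, \cite{Mano} shows that the
threshold is at least two, with equality if $n-k=2$. For the Gibbs curve,
\cite{Mano} gives a general description by orthogonal projections, and an
explicit criterion with uniqueness for $n-k=2,3$. The closest general result is
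the theorem of Levin and Reeds \cite{LR}, who proved Good's conjecture that the
Dirichlet-multinomial likelihood is unimodal. Recent work on estimating the
Gibbs parameter \cite{ABF,Kor,KMK} treats the unconditional Ewens--Pitman
likelihood or a quasi-likelihood, mainly as $n\to\infty$. To our knowledge,
neither the threshold nor the shape of the conditional likelihood has been
determined for general $n$ and $k$.

The paper is arranged as follows. In Section~\ref{sect:faces}, existence of the
MLE is translated into inequalities between the increments of a function on the
integers. Section~\ref{sect:full} treats the full exponential family.
Theorem~\ref{thm:threshold} gives the threshold for all $n$ and $k$; for
$k\ge3$ and $n\ge9$, the MLE never exists if $N\le\lceil(n-k)/2\rceil$, and it
can exist for every larger $N$. Theorem~\ref{thm:wait} shows that a typical
sample has to be exponentially larger when $k$ and $n-k$ are both of order $n$.

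In Section~\ref{sect:curved}, the curved family is discussed.
Theorem~\ref{thm:curved} shows that the likelihood is unimodal and gives a
necessary and sufficient condition for the existence of the MLE, for all $n$,
$k$ and $N$. The proof of Levin and Reeds uses the factorization of their
normalizing constant into explicit linear factors, which is not available after
conditioning on $k$. Its place is taken by a differential inequality that is
preserved by the recurrence relation of the partial Bell polynomials. This
inequality is proved in Section~\ref{sect:ineq}.

\section{Faces of the Newton polytope}
\label{sect:faces}

In this section, we fix the model and prepare a test for the existence of the
MLE. Let $k\ge2$ and $m:=n-k\ge2$; in the remaining cases there is only one
partition. A size index is an element of
\[
 \mathcal S_{n,k}:=\Big\{s\in\mathbb N^{m+1}:\sum_i is_i=n,\ \sum_i s_i=k\Big\},
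\]
where $s_i$ counts the clusters of size $i$. The $A$-hypergeometric
distribution for the matrix $A$ with columns $(j,1)^\top$, $0\le j\le m$, is
\begin{equation}
 q_{n,k}(s;x)=\frac1{Z_{n,k}(x)}\frac{x^s}{s!},\qquad
 Z_{n,k}(x):=\sum_{s\in\mathcal S_{n,k}}\frac{x^s}{s!},\qquad
 x\in\mathbb R_{>0}^{m+1},
 \label{model}
\end{equation}
where $x^s:=\prod_ix_i^{s_i}$ and $s!:=\prod_is_i!$. A sample consists of $N$
independent size indices, and $\bar s$ is their mean. We say that the MLE exists
if the likelihood attains its supremum. By the classical criterion for
exponential families (Corollary 9.6 of \cite{BN}; see also \cite{TKT}), this
happens if and only if $\bar s$ is in the relative interior of the Newton
polytope ${\rm New}(Z_{n,k})$, the convex hull of $\mathcal S_{n,k}$.

Subtracting one from each cluster size turns $s$ into a multiset
$\lambda=\{\lambda_1,...,\lambda_k\}$ of non-negative integers with sum $m$, in
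which $j$ occurs $s_{j+1}$ times. Let us call $\lambda$ a \emph{pattern}, and
display only its positive entries. The pattern $(m)$, which has one large
cluster and $k-1$ singletons, is called \emph{extreme}.

For $\pi:\{0,...,m\}\to\mathbb R$, put $\pi(\lambda):=\sum_{i=1}^k\pi(\lambda_i)$
and $D_j:=\pi(j)-\pi(j-1)$. An affine function $\pi$ takes the same value on all
patterns. We say that $\pi$ \emph{supports} a sample if each observed pattern
minimizes $\pi(\lambda)$ among all patterns. Shlyk \cite{Shlyk} used such
functions to describe the facets of the partition polytope.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item The MLE exists if and only if every function supporting the sample is
constant on the patterns.
\item If $\pi$ supports the sample, and an observed pattern has entries $a$ and
$b\ge1$ in two different positions, then $D_b\le D_{a+1}$.
\item If the MLE exists, each of $1,...,m$ is an entry of an observed pattern.
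\end{enumerate}
\end{lemma}

\begin{proof}
A point of a polytope is in the relative interior if and only if every linear
function minimized there is constant on the polytope. A linear function is
minimized at $\bar s$ if and only if it is minimized at each observation. This
gives (1). For (2), replacing $a,b$ by $a+1,b-1$ changes $\pi(\lambda)$ by
$D_{a+1}-D_b$. For (3), if $j\ge1$ is not observed, the indicator function of
$j$ supports the sample. It is not constant on the patterns, since $j$ occurs in
$\{j,m-j,0,...,0\}$ and is missing from $(m)$ or from $(m-1,1)$.
\end{proof}

The lemma also shows how Theorem 5.1 of \cite{Mano} extends to rational normal
curves of smaller degree $d$. For these, only the columns $0\le j\le d$ of $A$
are kept, so that the entries of the patterns are at most $d$. The
inequalities $d\le m\le(k-1)d$ say that each of $0,...,d$ occurs in some
pattern.

\begin{proposition}\label{prop:single}
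Let $3\le d\le m\le(k-1)d$. For the curve of degree $d$, the MLE exists for a
single observation $s$ if and only if $s_1,...,s_{d+1}$ are all positive.
\end{proposition}

\begin{proof}
Part (1) of Lemma~\ref{lem:test} remains valid, and so does (2) for $a<d$. If
$s_{j+1}=0$, the indicator function of $j$ supports the sample and is not
constant on the patterns. If all counts are positive, a supporting function
satisfies $D_b\le D_c$ for all $1\le b,c\le d$ with $c\ne b+1$. Hence
$D_d\le\cdots\le D_1\le D_d$, and it is affine.
\end{proof}

For $d=m$ the counts cannot all be positive, because $1+\cdots+m>m$. From now on
$d=m$, as in Theorem 5.1 of \cite{Mano}. We do not determine the threshold for
$d<m$ beyond Proposition~\ref{prop:single}.

\section{Maximum likelihood estimation in the full exponential family}
\label{sect:full}

In this section, we find the least possible size of a sample that has an MLE,
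and then the typical size. Every pattern has positive probability under
(\ref{model}), so the first question does not depend on $x$.

\begin{theorem}\label{thm:threshold}
Let $n\ge k+2\ge4$. The MLE of $(\ref{model})$ exists with positive probability
if and only if $N\ge\tau(n,k)$, where
\[
 \tau(n,k)=\begin{cases}
 \lfloor n/2\rfloor, & k=2,\\
 n-3, & (n,k)=(7,3),\ (8,3),\\
 \lceil (n-k)/2\rceil+1, & \text{otherwise.}
 \end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:test}(1), adding observations preserves the existence of the
MLE. So we have to show that the smallest sample with an MLE has size
$\tau(n,k)$.

First, consider the cases in which the size indices are linearly independent.
Then the Newton polytope is a simplex, and the MLE exists if and only if all
patterns are observed. For $k=2$ there are $\lfloor m/2\rfloor+1=\lfloor
n/2\rfloor$ patterns, and no two share an entry. For $m=2$, for $m=3$ and
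$k\ge3$, and for $(m,k)=(4,3),(5,3)$, the patterns are, respectively,
\begin{gather*}
 (2),(1,1);\qquad (3),(2,1),(1,1,1);\qquad (4),(3,1),(2,2),(2,1,1);\\
 (5),(4,1),(3,2),(3,1,1),(2,2,1).
\end{gather*}
In the first two lists, the largest entry of a pattern is absent from the later
ones. In the last two lists, each pattern other than the last has an entry,
possibly zero, that is absent from the later ones. This gives independence, and
the lengths of the lists agree with $\tau(n,k)$.

Next, we prove the lower bound for $k\ge3$ and $m\ge3$. Suppose the MLE exists.
Lemma~\ref{lem:test}(3) gives $Nm\ge1+\cdots+m$, that is, $N\ge(m+1)/2$. If
equality holds, each of $1,...,m$ occurs exactly once in the sample. Take
$\pi(0)=0$, $\pi(m)=2$, and $\pi(j)=1$ otherwise. Then $\pi(\lambda)\ge2$ for
all patterns, and the sum of $\pi$ over the sample is $m+1=2N$. Thus $\pi$
supports the sample. But $\pi(\lambda)=3$ for $\lambda=(m-2,1,1)$, a
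contradiction. Therefore $N>(m+1)/2$, which means $N\ge\lceil m/2\rceil+1$.

It remains to construct samples of this size. Let $h:=\lfloor m/2\rfloor$. For
$m\ge6$ and $k\ge3$, take
\begin{equation}
 (m),\quad(m-1,1),\quad(m-2,2),\qquad
 (m-i,\,i-1,\,1),\quad 3\le i\le\lceil m/2\rceil.
 \label{design}
\end{equation}
Let $\pi$ support this sample, and apply Lemma~\ref{lem:test}(2). The entries
$0$ and $2$ of $(m-2,2)$ give $D_2\le D_1$. The entries $i-1$ and $1$ of
$(m-i,i-1,1)$ give $D_1\le D_i$ and $D_{i-1}\le D_2$. The last pattern is
$(h,\lceil m/2\rceil-1,1)$, and its entries $1$ and $h$ give $D_h\le D_2$.
Altogether,
\[
 D_2\le D_1\le D_i\le D_2,\qquad 3\le i\le h.
\]
Since $h\ge3$, it follows that $\pi$ is affine on $\{0,...,h\}$. After
subtracting an affine function, we may assume that it vanishes there. Then $\pi$
vanishes on the last pattern, hence on all observed patterns. Each $j>h$ occurs
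in an observed pattern whose other entries are at most $h$. So $\pi(j)=0$, and
the MLE exists.

For $m=4,5$ and $k\ge4$, take $(4),(3,1),(2,1,1)$ and
$(5),(4,1),(3,1,1),(2,2,1)$, respectively. Each sample has a pattern with
entries $0,2$ and a pattern with entries $1,1$, so $D_1=D_2$. Here $h=2$, the
entries of the last pattern are at most $h$, and the argument ends as before.
\end{proof}

\begin{example}\rm
For \textit{Alice in Wonderland}, as analyzed in \cite{Mano}, $n=26{,}505$ and
$k=2{,}651$. The full family has no MLE for any sample of fewer than $11{,}928$
word frequency spectra with these values of $n$ and $k$.
\end{example}

Let us now draw the sample from a Gibbs random partition \cite{GP} conditioned
on $k$ clusters. This is (\ref{model}) with
\begin{equation}
 x_i=\frac{(\beta)_{i-1}}{i!},\qquad \beta:=1-\alpha,\qquad -\infty<\alpha<1,
 \label{gibbs}
\end{equation}
where $(\beta)_j:=\beta(\beta+1)\cdots(\beta+j-1)$. Given an infinite
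i.i.d.\ sequence, let $T$ be the least $N$ for which the MLE of the full family
exists. Let $T_*$ be the time when the extreme pattern first appears. It is
geometric with success probability $\eta_*:=x_{m+1}/\{(k-1)!Z_{n,k}(x)\}$.

\begin{theorem}\label{thm:wait}
Fix $\alpha<1$ and $\epsilon>0$, and let $n\to\infty$ with $\epsilon n\le k\le
n-2$. Then $\mathbb P(T=T_*)\to1$. Consequently, uniformly in $N$,
\[
 \mathbb P(\text{the MLE exists for the first $N$ observations})
 =1-(1-\eta_*)^N+o(1),
\]
and $\eta_*T$ converges in law to a standard exponential variable. If also
$n-k\ge\epsilon n$, then $\eta_*\le e^{-cn}$ for some $c>0$ and all large $n$.
\end{theorem}

\begin{proof}
Below, $c$ denotes positive constants depending only on $\alpha$ and
$\epsilon$, and $n$ is large. We have $x_1=1$ and $x_i\asymp i^{\beta-2}$. The
probability of a pattern with $t$ positive entries, divided by $\eta_*$, is
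\begin{equation}
 \frac{(k-1)!}{(k-t)!}\,\frac1{x_{m+1}}\prod_{i\ge2}\frac{x_i^{s_i}}{s_i!}.
 \label{ratio}
\end{equation}
Let $\mathcal D$ consist of the non-extreme patterns in (\ref{design}) if
$m\ge6$, and of all non-extreme patterns if $m\le5$. Each pattern in
(\ref{design}) has an entry at least $\lfloor m/2\rfloor$. Hence (\ref{ratio})
is at least $ck$ for those with $t=2$, and at least $ck^2\min\{1,m^{\beta-2}\}$
for those with $t=3$. For $m\le5$ it is at least $ck$. Thus every member of
$\mathcal D$ has probability at least $cn^\gamma\eta_*$, where
$\gamma:=\min\{\beta,1\}$. In particular, $\eta_*\to0$.

Lemma~\ref{lem:test}(3) gives $T\ge T_*$, and equality holds if all members of
$\mathcal D$ appear before $T_*$. For $\delta>0$ and
$M:=\lceil\delta/\eta_*\rceil$,
\[
 \mathbb P(T\ne T_*)\le\mathbb P(T_*\le M)+|\mathcal D|e^{-cn^\gamma\eta_*M}
 \le\delta+\eta_*+ne^{-c\delta n^\gamma}.
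\]
Letting $n\to\infty$ and then $\delta\to0$ proves the limit statements. For the
last assertion, consider the pattern with one entry $m-u$ and $u$ entries $1$,
where $u=\lfloor\delta n\rfloor$ and $\delta<\epsilon/2$. Its ratio
(\ref{ratio}) is $\binom{k-1}ux_2^ux_{m-u+1}/x_{m+1}\ge c\{(k-1)x_2/u\}^u$. This
is at least $c2^u$ if $\delta$ is small, and it is at most $1/\eta_*$.
\end{proof}

\section{Maximum likelihood estimation in the curved exponential family}
\label{sect:curved}

In this section, the parameter is restricted to the curve (\ref{gibbs}), and
only $\alpha$ is estimated. Let $S(n,k)$ be the Stirling number of the second
kind.

\begin{theorem}\label{thm:curved}
Let $n\ge k+2\ge4$ and $N\ge1$. The log likelihood of $\alpha\in(-\infty,1)$ has
at most one stationary point, and its second derivative is negative there. The
MLE exists if and only if some observed pattern is not extreme and
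\begin{equation}
 \sum_ii^2\bar s_i>n+n(n-1)\frac{S(n-1,k)}{S(n,k)}.
 \label{criterion}
\end{equation}
If all observed patterns are extreme, the likelihood is strictly increasing in
$\alpha$. If $(\ref{criterion})$ fails, it is strictly decreasing.
\end{theorem}

\begin{remark}\rm
For the symmetric Dirichlet-multinomial distribution with $M$ categories, the
condition of Levin and Reeds \cite{LR} is $\sum_ii^2\bar s_i>n+n(n-1)/M$. Both
$1/M$ and $S(n-1,k)/S(n,k)$ are the probability that two given elements share a
cluster in the limit $\alpha\to-\infty$.
\end{remark}

Let us prepare the inequality on which the proof depends. With (\ref{gibbs}),
$n!Z_{n,k}(x)$ is the partial Bell polynomial
\[
 F_{m,k}(\beta):=\sum_{\{C_1,...,C_k\}}\prod_{i=1}^k(\beta)_{|C_i|-1},
\]
where the sum is over the partitions of $\{1,...,m+k\}$ into $k$ clusters. It
has degree $m$ in $\beta$. For a polynomial $F$ of degree $m\ge1$ with
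non-negative coefficients, put
\[
 g(F):=\frac1m(\log F)'(\beta),\qquad v(F):=-\frac1m(\log F)''(\beta).
\]
Fix $\beta>0$. Let $\psi$ be the digamma function, and put
$\phi_1(y):=\psi'(\beta+y)$ and $\phi_2(y):=-\psi''(\beta+y)$. From
$\psi(z+1)-\psi(z)=1/z$,
\begin{equation}
 \int_r^{r+1}\phi_1(y)dy=\frac1{\beta+r},\qquad
 \int_r^{r+1}\phi_2(y)dy=\frac1{(\beta+r)^2},\qquad r\ge0.
 \label{unit}
\end{equation}
For real $L\ge1$, define
\[
 H(L):=\frac1L\int_0^L\phi_1(y)dy,\qquad Q(L):=\frac1L\int_0^L\phi_2(y)dy.
\]
For integer $L$, these equal $g((\beta)_L)$ and $v((\beta)_L)$. Since $H$ is
strictly decreasing, a function $\Phi$, depending on $\beta$, is defined by
$\Phi(H(L))=Q(L)$.

\begin{proposition}\label{prop:key}
For every $\beta>0$ the function $\Phi$ is convex. For all $m,k\ge2$,
\[
 H(m)\le g(F_{m,k})\le H(1),\qquad v(F_{m,k})<\Phi(g(F_{m,k})).
\]
\end{proposition}

The proof is given in Section~\ref{sect:ineq}.

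\begin{proof}[Proof of Theorem~\ref{thm:curved}]
We work with $\beta$, and write $F=F_{m,k}$. For a probability vector
$\nu=(\nu_1,...,\nu_m)$, let
\[
 \ell_\nu(\beta):=m\sum_{L=1}^m\frac{\nu_L}L\log(\beta)_L-\log F(\beta).
\]
Up to an additive constant, the log likelihood is $N\ell_\nu$ with
$\nu_L=L\bar s_{L+1}/m$. We have
\[
 \frac{\ell_\nu'}m=\sum_L\nu_LH(L)-g(F),\qquad
 \frac{\ell_\nu''}m=v(F)-\sum_L\nu_LQ(L).
\]
At a stationary point, Jensen's inequality and Proposition~\ref{prop:key} give
\[
 \sum_L\nu_LQ(L)\ge\Phi\Big(\sum_L\nu_LH(L)\Big)=\Phi(g(F))>v(F).
\]
Thus, for every $\nu$, the derivative $\ell_\nu'$ passes from positive to
negative at each of its zeros. So it has at most one zero, and a zero is the
global maximum point.

If all observations are extreme, then $\nu_m=1$ and $\ell_\nu'\le0$ by
Proposition~\ref{prop:key}. Hence $\ell_\nu'<0$ everywhere. Otherwise the mean
number $k-\bar s_1$ of non-singleton clusters exceeds one. As $F$ has a simple
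zero at $0$, we get $\beta\ell_\nu'\to k-\bar s_1-1>0$ for $\beta\to0$.

As $\beta\to\infty$, the model tends to the law of the size index $(S_i)$ of a
uniform partition into $k$ clusters. Let $\mathbb E_\infty$ be the corresponding
expectation. We have $F'/F=\sum_LLH(L)\mathbb E_\beta S_{L+1}$ with
$\sum_LLS_{L+1}=m$, and $H(L)=\beta^{-1}-(L-1)\beta^{-2}/2+O(\beta^{-3})$.
Therefore
\[
 \beta^2\ell_\nu'\to\Delta(\nu):=\mu-\frac m2\sum_L\nu_L(L-1),\qquad
 \mu:=\mathbb E_\infty\sum_L\binom L2S_{L+1}>0.
\]
For the vector $\nu$ of the sample, the identity $2\binom{i-1}2=i^2-3i+2$ gives
$2\Delta(\nu)=\mathbb E_\infty\sum_ii^2S_i-\sum_ii^2\bar s_i$. Counting ordered
pairs of elements in a common cluster shows that
$\mathbb E_\infty\sum_ii^2S_i$ is the right-hand side of (\ref{criterion}). So
(\ref{criterion}) means $\Delta(\nu)<0$. If it holds and some observation is not
extreme, $\ell_\nu'$ changes sign and the MLE exists.

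Finally, let $\Delta(\nu)\ge0$, and suppose $\ell_\nu'(\beta_0)<0$ for some
$\beta_0$. Put $\tilde\nu:=(1-\epsilon)\nu+\epsilon(1,0,...,0)$. For small
$\epsilon>0$, we have $\ell_{\tilde\nu}'(\beta_0)<0$ and
$\Delta(\tilde\nu)=(1-\epsilon)\Delta(\nu)+\epsilon\mu>0$. Then
$\ell_{\tilde\nu}'$ passes from negative to positive values, which is
impossible. Hence $\ell_\nu'\ge0$, and so $\ell_\nu'>0$ everywhere.
\end{proof}

\begin{example}\rm
For $n=k+2$ and $n=k+3\ge6$, condition (\ref{criterion}) becomes
\[
 \bar s_3>\frac4{3n-5}\qquad\text{and}\qquad
 \bar s_3+3\bar s_4>\frac{2(2n-5)}{(n-2)(n-3)},
\]
respectively. These are the conditions found in Section 5 of \cite{Mano}. For
all $n$ and $k$, the theorem shows that the MLE, if it exists, can be computed
by bisection on the sign of the score.
\end{example}

\section{A differential inequality for $A$-hypergeometric polynomials}
\label{sect:ineq}

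This section is occupied by the proof of Proposition~\ref{prop:key}. The value
$\beta>0$ is fixed throughout. Let us call a polynomial $F$ of degree $m$ with
non-negative coefficients \emph{admissible} if
\[
 H(m)\le g(F)\le H(1),\qquad v(F)\le\Phi(g(F)),
\]
and \emph{strictly admissible} if the last inequality is strict. Positive
constant factors do not matter. The last element of a partition is either a
singleton or a member of a cluster of the other elements. This gives the
standard recurrence relation
\begin{equation}
 F_{m+1,k}=(k\beta+m)F_{m,k}+F_{m+1,k-1},\qquad F_{0,k}=1,\quad F_{m+1,0}=0.
 \label{rec}
\end{equation}
We will show that both operations in (\ref{rec}), the sum and the
multiplication by a linear factor, preserve admissibility. For the sum, we need
a bound on the curvature of $\Phi$.

\begin{lemma}\label{lem:curv}
For $L\ge1$, $0<\Phi''(H(L))\le4+2L/3$.
\end{lemma}

\begin{proof}
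For $i\ge0$, put $u_i:=(\beta+i)^{-1}$, $z_i:=(\beta+i+L)^{-1}$,
$w_i:=u_iz_i^2$ and $f_i:=u_i+2z_i$, and let $W:=\sum_iw_i$. The series for
$\psi$ gives $H=\sum_iu_iz_i$ and
$Q=-\partial_\beta H=\sum_i(u_i^2z_i+u_iz_i^2)$. Termwise differentiation yields
$\partial_LH=-W$ and $\partial_LQ=-\sum_iw_if_i$. Hence $\Phi'=\mathbb Ef$, where
the expectation is taken with the weights $w_i/W$. Since
$\partial_Lw_i=-2z_iw_i$ and $\partial_Lf_i=-2z_i^2$,
\begin{equation}
 \Phi''=\frac2W\{\mathbb Ez^2+{\rm Cov}(f,z)\}.
 \label{second}
\end{equation}
Both $f_i$ and $z_i$ decrease in $i$, so $\Phi''>0$.

Let $\sum'_{j\ge i}$ denote a sum in which the term $j=i$ is halved, and put
$\rho_i:=\sum'_{j\ge i}w_j$. Telescoping the squares and the cubes of the tails
of $\sum_iw_i$ gives
\begin{equation}
 \sum_iw_i\rho_i=\frac{W^2}2,\qquad \sum_iw_i\rho_i^2\le\frac{W^3}3.
 \label{tele}
\end{equation}
Clearly $w_i\le2\rho_i$. The trapezoidal rule overestimates the integral of a
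convex function, so $\rho_i\ge\sum'_{j\ge i}z_j^3\ge z_i^2/2$. It follows that
$\mathbb Ez^2\le W$. Because $u_i=z_i+Lu_iz_i$, it also follows that
\begin{equation}
 f_iz_i=3z_i^2+Lw_i\le(6+2L)\rho_i.
 \label{fz}
\end{equation}

We claim that
\begin{equation}
 \sum_{j>i}w_j(z_i-z_j)\le\frac{z_i\rho_i}2,\quad\text{equivalently,}\quad
 \sideset{}{'}\sum_{j\ge i}u_jz_j^2(2z_j-z_i)\ge0.
 \label{claim}
\end{equation}
The sequence $u_j$ is positive and decreasing, and $2z_j-z_i$ changes sign once,
from positive to negative. So it suffices to prove the second inequality without
the factor $u_j$. The function
\[
 y\sideset{}{'}\sum_{j\ge0}\frac1{(y+j)^2}
 =\int_0^\infty e^{-t}\frac t{2y}\coth\frac t{2y}\,dt
\]
decreases in $y>0$, because $t\coth t$ is increasing. Differentiating at
$y=1/z_i$ gives $z_i\sum'_{j\ge i}z_j^2\le2\sum'_{j\ge i}z_j^3$, which proves
the claim.

Using $f_i-f_j\le f_i$, and then (\ref{claim}), (\ref{fz}) and (\ref{tele}), we
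obtain
\begin{align*}
 {\rm Cov}(f,z)&=\frac1{W^2}\sum_{i<j}w_iw_j(f_i-f_j)(z_i-z_j)
 \le\frac1{2W^2}\sum_iw_if_iz_i\rho_i\\
 &\le\frac{3+L}{W^2}\sum_iw_i\rho_i^2\le\Big(1+\frac L3\Big)W.
\end{align*}
Substitution into (\ref{second}) completes the proof.
\end{proof}

\begin{lemma}\label{lem:sum}
If $F_1$ and $F_2$ are admissible and of the same degree $m\ge3$, then $F_1+F_2$
is admissible. It is strictly admissible if $F_1$ is.
\end{lemma}

\begin{proof}
Let $t:=F_1(\beta)/(F_1(\beta)+F_2(\beta))$, $g_i:=g(F_i)$ and $v_i:=v(F_i)$.
Direct differentiation gives $g(F_1+F_2)=tg_1+(1-t)g_2$ and
\[
 v(F_1+F_2)=tv_1+(1-t)v_2-mt(1-t)(g_1-g_2)^2.
\]
On $[H(m),H(1)]$, Lemma~\ref{lem:curv} gives $\Phi''\le4+2m/3\le2m$. Thus
$\Phi(g)-mg^2$ is concave there, that is,
\[
 t\Phi(g_1)+(1-t)\Phi(g_2)-mt(1-t)(g_1-g_2)^2\le\Phi(tg_1+(1-t)g_2).
\]
The assertions follow from $v_i\le\Phi(g_i)$ and $0<t<1$.
\end{proof}

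The multiplication is handled by counting sign changes, an idea that goes back
to \cite{LR} in this kind of problem.

\begin{lemma}\label{lem:prod}
Let $F$ be admissible of degree $m\ge1$, let $0<r<m$, and put
$\tilde F:=(\beta+r)F$. If $(\beta+r)^{-1}\le g(F)$ and
$g(\tilde F)\le H(1+r)$, then $\tilde F$ is strictly admissible.
\end{lemma}

\begin{proof}
Write $g(F)=H(L)$ with $1\le L\le m$. We have
$(m+1)g(\tilde F)=mH(L)+(\beta+r)^{-1}$, which is at least
$mH(m)+(\beta+m)^{-1}=(m+1)H(m+1)$. Together with the assumptions, this shows
that $g(\tilde F)=H(\tilde L)$ with $\max\{L,1+r\}\le\tilde L\le m+1$. Consider
the step function
\[
 \sigma:=\frac mLI_{[0,L]}+I_{[r,r+1]}-\frac{m+1}{\tilde L}I_{[0,\tilde L]}
\]
on $[0,\infty)$. Then $\int\sigma=0$, and $\int\sigma\phi_1=0$ by (\ref{unit}).
The jump of $\sigma$ at $r$ is $1$ if $r\ne L$, and $1-m/r<0$ if $r=L$. So
$\sigma$ does not vanish almost everywhere. On $(L,\infty)$ we have
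$\sigma\le0$, since $r+1\le\tilde L\le m+1$. On $(0,L)$, $\sigma$ is a constant
plus $I_{[r,r+1]}$. Hence, up to finitely many points, $\{\sigma>0\}$ is an
interval $(y_1,y_2)$ with $y_1<y_2$.

The function $\phi_2(y)=2\sum_{i\ge0}(\beta+y+i)^{-3}$ is strictly log-convex.
As $\phi_1'=-\phi_2<0$ and $\phi_2'/\phi_1'=-(\log\phi_2)'$, it follows that
$\phi_2$ is a strictly convex function of $\phi_1$. Choose $a,b$ such that
$\phi_2-a\phi_1-b$ vanishes at $y_1$ and $y_2$. It is negative between these
points and positive outside. Therefore
$\int\sigma\phi_2=\int\sigma(\phi_2-a\phi_1-b)<0$. By (\ref{unit}),
\[
 (m+1)v(\tilde F)=mv(F)+\frac1{(\beta+r)^2}
 \le mQ(L)+\frac1{(\beta+r)^2}<(m+1)Q(\tilde L),
\]
as required.
\end{proof}

The next two lemmas supply the assumptions of Lemma~\ref{lem:prod}.

\begin{lemma}\label{lem:flat}
For $0<r<1$ and for positive integers $m$ and $k$,
\[
 \frac12\Big(\frac1\beta+\frac1{\beta+r}\Big)\le H(1+r),\qquad
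 \frac1{m+1}\sum_{j=0}^m\frac1{\beta+j/k}\le H\Big(1+\frac mk\Big).
\]
\end{lemma}

\begin{proof}
By (\ref{unit}), the left-hand sides are the integrals of $\phi_1$ against the
probability densities $(I_{[0,1]}+I_{[r,r+1]})/2$ and
$\sum_{j=0}^mI_{[j/k,j/k+1]}/(m+1)$. These are supported on $[0,L]$ with $L=1+r$
and $L=1+m/k$, respectively. Each is symmetric about $L/2$ and non-decreasing on
$[0,L/2]$, apart from finitely many points. Indeed, the second equals
$\min\{i+1,k,m+1,m+k-i\}/(m+1)$ on $(i/k,(i+1)/k)$. By convexity,
$\phi_1(y)+\phi_1(L-y)$ is non-increasing on $[0,L/2]$. Chebyshev's integral
inequality then bounds each integral by $H(L)$.
\end{proof}

\begin{lemma}\label{lem:fkg}
For positive integers $m$ and $k$,
\[
 \frac1{\beta+m/k}\le g(F_{m,k})\le\frac1m\sum_{j=0}^{m-1}\frac1{\beta+j/k}.
\]
\end{lemma}

\begin{proof}
Iterating (\ref{rec}) gives
\[
 F_{m,k}=\sum_{\kappa\in K}\prod_{j=0}^{m-1}(\kappa_j\beta+j),\qquad
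 K:=\{\kappa\in\mathbb Z^m:1\le\kappa_0\le\cdots\le\kappa_{m-1}\le k\}.
\]
Give $\kappa$ a probability proportional to its term, and write $\mathbb E$ for
the expectation. Then
$mg(F_{m,k})=\sum_j\mathbb E(\beta+j/\kappa_j)^{-1}$, and the upper bound follows
from $\kappa_j\le k$. For the lower bound, by Jensen's inequality it suffices to
show $\mathbb E(j/\kappa_j)\le m/k$ for $1\le j\le m-1$.

The set $K$ is a distributive lattice under the coordinatewise order. By the FKG
inequality \cite{FKG}, an increasing function and a decreasing function on a
finite distributive lattice have non-positive covariance under the uniform
measure. The product above is increasing in $\kappa$, and $j/\kappa_j$ is
decreasing. So $\mathbb E(j/\kappa_j)$ is at most the uniform average of
$j/\kappa_j$. Classifying $\kappa$ by $h=\kappa_j$, and using
$\frac jh\binom{j+h-1}j=\binom{j+h-1}h$, we get
\[
 \sum_{\kappa\in K}\frac j{\kappa_j}
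 =\sum_{h=1}^k\binom{j+h-1}h\binom{m-j-1+k-h}{k-h}
 \le\binom{m+k-1}k=\frac mk|K|.
\]
The inequality holds because the sum including $h=0$ is the coefficient of $t^k$
in $(1-t)^{-j}(1-t)^{-(m-j)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Convexity is contained in Lemma~\ref{lem:curv}. The polynomial
$F_{m,1}=(\beta)_m$ is admissible for every $m\ge1$, by the definition of
$\Phi$. We show by induction on $m+k$ that $F_{m,k}$ is strictly admissible for
$m,k\ge2$.

The polynomial $F_{2,k}$ is a multiple of $\beta(\beta+r)$, where
$r=\sum_K\kappa_0/\sum_K\kappa_0\kappa_1\in(0,1)$. Lemma~\ref{lem:prod} applies
to $F=\beta$ by the first inequality of Lemma~\ref{lem:flat}. So $F_{2,k}$ is
strictly admissible.

Now consider $F_{m+1,k}$ with $m,k\ge2$. By induction, or by the case $k=1$,
both $F_{m,k}$ and $F_{m+1,k-1}$ are admissible. Put $r:=m/k<m$ and
$\tilde F:=(\beta+r)F_{m,k}$. Lemmas~\ref{lem:fkg} and \ref{lem:flat} give
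\[
 \frac1{\beta+r}\le g(F_{m,k}),\qquad
 g(\tilde F)\le\frac1{m+1}\sum_{j=0}^m\frac1{\beta+j/k}\le H(1+r).
\]
Hence $\tilde F$ is strictly admissible by Lemma~\ref{lem:prod}. Since
$m+1\ge3$, Lemma~\ref{lem:sum} shows that $F_{m+1,k}=k\tilde F+F_{m+1,k-1}$ is
strictly admissible.
\end{proof}

\end{document}
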